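\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Blow-up for the Khokhlov--Zabolotskaya equation]
{Blow-up for all nonzero Schwartz data for the Khokhlov--Zabolotskaya
equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cauchy problem for $(u_t+uu_x)_x+\Delta_yu=0$ in $n$ space
dimensions. For $n=3$ we prove that every nonzero Schwartz datum leads to
blow-up of the gradient in finite time. No condition is imposed on its size,
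sign, symmetry or support. We also prove the law predicted by Manakov and
Santini for the lifespan $T(\eps)$ of solutions of amplitude $\eps$: the
quantities $\eps^2T(\eps)$ for $n=2$ and $\eps\log T(\eps)$ for $n=3$ converge
to explicit constants, whereas small solutions are global for $n\geq4$. Both
blow-up results follow from a local criterion based on a domain of dependence
property and a Hopf--Lax type inequality. For large data the criterion is
verified at large angles from the axis of the beam, by means of a weighted
space average of the solution.
\end{abstract}

\maketitle

\section{Introduction}

The Khokhlov--Zabolotskaya (KZ) equation \cite{ZK} is the basic model for a
weakly nonlinear, almost planar wave in a medium without dissipation. It
appears in the theory of sound beams, in transonic flow and in plasma physics
(see \cite{MS11} and the references given there). The unknown $u$ is the
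amplitude of the wave, $x$ is the longitudinal variable in a frame moving with
the wave, and $y$ is the transverse variable. Our subject is the Cauchy problem
\begin{equation}\label{KZ}
\begin{cases}
(u_t+uu_x)_x+\Delta_yu=0,& (x,y)\in\R\times\R^{d},\ t>0,\\
u(0,x,y)=u_0(x,y),& (x,y)\in\R\times\R^{d},
\end{cases}
\end{equation}
in $n=d+1\geq2$ space dimensions, with $u_0$ in the Schwartz class
$\mathcal S(\R^n)$. The case $n=3$ is the original KZ equation. For $n=2$ one
obtains the dispersionless Kadomtsev--Petviashvili equation, which is
integrable. The term $uu_x$ steepens the wave and diffraction weakens it. The
question is which of the two effects prevails.

We first review what is known. Manakov and Santini studied the long time
behaviour of \eqref{KZ} by a formal inverse spectral transform for $n=2$
\cite{MS08} and by matched asymptotics for all $n$ \cite{MS11}; see also
\cite{SS}. For $u_0=\eps\phi$ they predicted that the wave concentrates on the
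paraboloids $x+|y|^2/4t=\mathrm{const}$, where it follows the inviscid Burgers
equation with the initial profile
\begin{equation}\label{G}
G(q,\eta)\doteq 2^{-n}\pi^{-\frac{n+1}2}\int_\R|\xi|^{\frac d2}\,
\widehat\phi(\xi,\xi\eta)\,
\e^{i\xi q-i\frac{\pi d}4\operatorname{sgn}\xi}\dd\xi .
\end{equation}
With $\sigma_*\doteq\max(-G_q)$, their prediction for the lifespan as
$\eps\to0$ reads
\begin{equation}\label{law}
\eps^2T(\eps)\to\frac1{4\sigma_*^2}\quad(n=2),\qquad
\eps\log T(\eps)\to\frac1{\sigma_*}\quad(n=3),\qquad
T(\eps)=\infty\quad(n\geq4).
\end{equation}
Breaking for $n=2$ was examined numerically and asymptotically in
\cite{KR,GKE}. On the rigorous side, Rozanova-Pierrat \cite{RP} proved local
well-posedness for data periodic in $x$, and obtained the existence of
solutions which blow up by Alinhac's method. The nonexistence results of
\cite{Kor} concern a different Cauchy problem, in which our $x$ is the
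evolution variable.

For quasilinear wave equations and compressible fluids with data on a
spacelike surface, blow-up under sign conditions goes back to John \cite{John}
and Sideris \cite{Sid85}. The lower bound corresponding to \eqref{law} is due
to John and H\"ormander, see \cite{Hor}. Shock formation from small data was
proved by Alinhac \cite{Ali} under a nondegeneracy condition and by
Christodoulou \cite{Chr} under a compression condition. Klainerman, Wang, Yang
and Yu \cite{KWYY} recently removed such conditions for small, compactly
supported, irrotational flows in three dimensions. These theorems do not cover
\eqref{KZ}, for which the initial surface is characteristic and the transverse
speed of propagation is infinite.

Our main result is Theorem \ref{thm:large} in Section \ref{sec:large}. It says
that for $n=3$ the only Schwartz datum with a global smooth solution is
$u_0=0$. Theorem \ref{thm:small} in Section \ref{sec:small} establishes
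\eqref{law} for every nonzero $\phi\in\mathcal S(\R^n)$, with no nondegeneracy
assumption on $G$.

The common tool is Proposition \ref{prop:crit}: when diffraction is weak, a
negative slope at one point causes blow-up, provided that the solution is
under control \emph{ahead} of this point. Elsewhere only the conserved $L^2$
norm is used. As in \cite{John,Sid85,Sid26}, the contradiction comes from the
sign of the nonlinearity, which drives a front faster than a smooth solution
permits. Here the front moves into a nonconstant comparison solution, and we
estimate its position as in the Hopf--Lax formula \cite{Lax}. This gives the
sharp constant.

For large data we have no control of the core of the beam. However, the part
of the wave which travels at a large angle $b$ from the axis is small, and the
core cannot catch up with its leading portion. We average the solution against
a plane wave, a device for which we refer to \cite{Sid85,Sid26}, and deduce
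that this portion contains a negative slope of size at least $cb^{-8}$. In the
delicate case $\int u_0=0$, the required sign is supplied by the conservation
of the $L^2$ norm. In three dimensions small solutions live so long that
diffraction becomes smaller than every power of $1/b$, and so the criterion
applies.

Section \ref{sec:lin} treats the linear equation. Section \ref{sec:loc}
contains the local theory and the domain of dependence property, and Section
\ref{sec:crit} the blow-up criterion. The two theorems are stated and proved
in Sections \ref{sec:small} and \ref{sec:large}. In Section \ref{sec:rem} we
comment on what is left open.

\medskip
\noindent\textbf{Notation: } Data and solutions are real valued. We put
$\rho\doteq1+t$ and $H^\infty\doteq\bigcap_kH^k(\R^n)$. The variables dual to
$(x,y)$, or to $(q,\eta)$, are $(\xi,\zeta)$, and
$\widehat f=\int\e^{-i(x\xi+y\cdot\zeta)}f\dd x\dd y$. The symbol $\nabla$
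without subscript is the full spatial gradient. The relation $f\lesssim g$
means $f\leq Cg$. Throughout, $\chi$ is a fixed smooth function with $\chi=0$
on $(-\infty,0]$, $\chi=1$ on $[2,\infty)$ and $0\leq\chi'\leq1$.

\section{Linear problem for the KZ equation}\label{sec:lin}

Let $\A=\partial_x^{-1}\Delta_y$ be the Fourier multiplier with symbol
$i|\zeta|^2/\xi$. The group $S(t)\doteq\e^{-t\A}$ is unitary on each $H^k$ and
preserves real functions. We use the same symbols in the variables $(q,\eta)$
given by
\begin{equation}\label{lens}
q\doteq x+\frac{|y|^2}{4\rho},\qquad \eta\doteq\frac y{2\rho},\qquad
(L_tf)(q,\eta)\doteq\rho^{d/2}f(q-\rho|\eta|^2,2\rho\eta).
\end{equation}
This change of variables is classical in acoustics \cite{HTT}. For each fixed
$\xi$ it is the pseudo-conformal transformation of the Schr\"odinger equation.

\begin{prop}\label{prop:lens}
Let $\theta(t)\doteq t/(4\rho)$. Then $L_tS(t)=S(\theta(t))L_0$ on $L^2$ for
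$t\geq0$. Moreover, for $\phi\in\mathcal S(\R^n)$,
\begin{equation}\label{profile}
\big(S(\tfrac14)L_0\phi\big)(q,\eta)=G(q+|\eta|^2,\eta).
\end{equation}
\end{prop}

\begin{proof}
Let a tilde denote the Fourier transform in the first variable. For
$f\in\mathcal S$ and $\xi\neq0$,
\[
\widetilde{S(t)f}(\xi,y)=\Big(\frac{\xi}{4\pi it}\Big)^{\frac d2}
\int\e^{i\xi|y-y'|^2/4t}\widetilde f(\xi,y')\dd y',\qquad
\widetilde{L_tf}(\xi,\eta)=\rho^{\frac d2}\e^{-i\xi\rho|\eta|^2}
\widetilde f(\xi,2\rho\eta).
\]
Hence the transforms of $L_tS(t)f$ and of $S(\theta(t))L_0f$ both equal
\[
\Big(\frac{\rho\xi}{\pi it}\Big)^{\frac d2}\int
\e^{i\xi(\rho|\eta|^2-2\rho\eta\cdot\eta'+|\eta'|^2)/t}
\widetilde f(\xi,2\eta')\dd\eta'.
\]
As $t\to\infty$ this tends to
$(\xi/4\pi i)^{d/2}\e^{i\xi|\eta|^2}\widehat f(\xi,\xi\eta)$, which gives
\eqref{profile}.
\end{proof}

Since $L_0$ maps $\mathcal S$ onto itself, the function \eqref{profile} belongs
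to $H^\infty$, and it is nonzero if $\phi$ is. In that case the maximum
$\sigma_*$ is attained and $0<\sigma_*<\infty$.

The next lemma deals with the singularity of $\A$ at $\xi=0$.

\begin{lem}\label{lem:S}
Let $n\leq3$ and $\theta\geq0$. Then
\[
\|(S(\theta)-1)\partial_qf\|_{L^2}\leq\theta\|\Delta_\eta f\|_{L^2},\qquad
\|(S(\theta)-1)f\|_{W^{1,\infty}}\lesssim\theta^{1/4}\|f\|_{H^4}.
\]
\end{lem}

\begin{proof}
The first bound follows from $|\e^{is}-1|\leq|s|$. The second follows from
$|\e^{is}-1|\leq2|s|^{1/4}$ and the Cauchy--Schwarz inequality, because
$|\zeta||\xi|^{-1/2}(1+|\xi|+|\zeta|)^{-6}$ is integrable on $\R^n$.
\end{proof}

\section{Local (in time) solutions and domain of dependence}\label{sec:loc}

Let $a,\delta\geq0$ be smooth functions on $[t_0,\infty)$, and let
$\Theta(t)\doteq\int_{t_0}^t\delta$. We consider
\begin{equation}\label{model}
U_t+a(t)UU_q+\delta(t)\A U=0 .
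\end{equation}

\begin{defn}\label{def:sol}
A solution of \eqref{model} on $[t_0,T)$ is a function
$U\in\mathcal C([t_0,T),H^\infty)$ such that
\[
U(t)=S(\Theta(t))U(t_0)-\int_{t_0}^ta(s)\,S(\Theta(t)-\Theta(s))(UU_q)(s)\dd s .
\]
Solutions of \eqref{KZ} are defined by taking $a=\delta=1$ and $t_0=0$.
\end{defn}

For such a solution $U_q\in\mathcal C^1([t_0,T),H^\infty)$, and the equation
$\partial_tU_q+a(UU_q)_q+\delta\Delta_\eta U=0$ holds pointwise. No constraint
on $\int U(t_0)\dd q$ is needed. We also introduce the space
\[
X\doteq\{f:\ (\eta\partial_q)^\alpha f\in H^\infty
\text{ for all }\alpha\in\mathbb N_0^d\}\supset\mathcal S(\R^n).
\]

\begin{prop}\label{prop:loc}
Each datum in $H^\infty$ gives a unique maximal solution of \eqref{model}. Let
$T$ be its lifespan and let $k>n/2+1$ be an integer.
\begin{itemize}
\item[(i)] The $L^2$ norm is conserved, and
\begin{equation}\label{energy}
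\|U(t)\|_{H^k}\leq\|U(t_0)\|_{H^k}
\exp\Big(C_k\int_{t_0}^ta\|\nabla U\|_{L^\infty}\dd s\Big).
\end{equation}
If $T<\infty$, then $\int_{t_0}^T\|\nabla U\|_{L^\infty}\dd s=\infty$.
\item[(ii)] There is $c_k>0$ such that
$\|U(t_0)\|_{H^k}\int_{t_0}^{t_1}a\leq c_k$ implies $T>t_1$ and
$\|U(t)\|_{H^k}\leq2\|U(t_0)\|_{H^k}$ on $[t_0,t_1]$.
\item[(iii)] If $U(t_0)\in X$, then $U\in\mathcal C([t_0,T),X)$.
\end{itemize}
\end{prop}

\begin{proof}
We use the standard energy method. If $w_t+\delta\A w=h$ in the integral
sense, with $h$ continuous in $L^2$, then $S(-\Theta)w$ is of class
$\mathcal C^1$ and $\frac{\mathrm d}{\mathrm dt}\|w\|^2_{L^2}=2(h,w)$. This
gives the conservation law, uniqueness and the usual $L^2$ estimate for
differences.

Let $P_\nu$ be the projection on the frequencies $\nu\leq|\xi|\leq1/\nu$.
Replace $UU_q$ by $P_\nu(UU_q)$ and the datum by $P_\nu U(t_0)$. Since
$P_\nu\partial_q$ is bounded, the new problem is solved locally by
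contraction, and its solution satisfies $P_\nu U=U$. As $\A$ is skew-adjoint
and commutes with derivatives, Moser's commutator estimate gives
\eqref{energy} uniformly in $\nu$. All Sobolev norms are therefore bounded on
an interval determined by one of them. By the estimate for differences and
$\|(1-P_\nu)\partial_qf\|_{L^2}\lesssim\nu\|f\|_{H^2}$, the approximations
converge as $\nu\to0$ in $L^2$, and by interpolation in $H^\infty$. This proves
existence and (i). Assertion (ii) follows from \eqref{energy}, Sobolev's
embedding and a continuity argument.

For (iii), let $\Gamma_j\doteq\eta_j\partial_q-2\Theta(t)\partial_{\eta_j}$.
These vector fields commute with $\partial_t+\delta\A$, $\partial_q$, $P_\nu$
and each other, and $f\in X$ if and only if all $\Gamma^\alpha f$ lie in
$H^\infty$. The contraction argument works in the algebra norms
$\sum_{|\alpha|\leq j}\|\Gamma^\alpha f\|_{H^k}$ as well. For $\alpha\neq0$ the
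function $w=\Gamma^\alpha U$ satisfies
\[
w_t+aP_\nu(Uw)_q+\delta\A w=-\frac a2P_\nu\partial_q
\sum_{0<\alpha'<\alpha}\binom\alpha{\alpha'}
\Gamma^{\alpha'}U\,\Gamma^{\alpha-\alpha'}U .
\]
This equation is linear in $w$. Induction on $|\alpha|$ bounds $w$ in every
$H^k$, uniformly in $\nu$, on the same interval as before. The limit is thus
bounded in $X$. It is continuous in $X$ because
$\|Yf\|_{L^2}^2\leq\|Y^2f\|_{L^2}\|f\|_{L^2}$ for
$Y=\partial_q,\partial_{\eta_j},\eta_j\partial_q$.
\end{proof}

The change of variables \eqref{lens} maps the linear span of
$\partial_x,\partial_{y_j},y_j\partial_x$ onto that of
$\partial_q,\partial_{\eta_j},\eta_j\partial_q$. So $L_t$ is an automorphism of
$X$. Let $u$ solve \eqref{KZ} with $u_0\in\mathcal S$. By Propositions
\ref{prop:lens} and \ref{prop:loc}\,(iii), the function $U(t)\doteq L_tu(t)$
solves
\begin{equation}\label{Ueq}
U_t+\rho^{-d/2}UU_q+\frac1{4\rho^2}\A U=0,\qquad U(0)=L_0u_0\in\mathcal S .
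\end{equation}
The same argument applies to $L_t^{-1}$. Hence \emph{the problems \eqref{KZ}
and \eqref{Ueq} have the same lifespan}.

In the following lemma the condition on the surface involves only one of the
two solutions. The proof uses a monotone weight, as in \cite{Kato}.

\begin{lem}\label{lem:dod}
Let $U,V$ solve \eqref{model} on $[t_0,t_1]$. Let
$\Sigma\in\mathcal C^1([t_0,t_1]\times\R^d)$ have bounded first derivatives
and satisfy, for some $\kappa>0$,
\begin{equation}\label{eik}
\Sigma_t\geq a\,V(t,\Sigma,\eta)+\delta|\nabla_\eta\Sigma|^2+\kappa .
\end{equation}
If $U=V$ on $\{q\geq\Sigma(t,\eta)\}$ for $t=t_0$, then this holds for all
$t\in[t_0,t_1]$.
\end{lem}

\begin{proof}
Let $K=\chi(2(q-\Sigma)/\mu)$ with $\mu>0$. Suppose that $w_t+\delta\A w=h$,
with $w$ and $h$ continuous in $H^\infty$. We claim that, in integrated form,
\begin{equation}\label{weighted}
\frac{\mathrm d}{\mathrm dt}\int Kw^2\leq2\int Kwh
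+\int K_q\big(\delta|\nabla_\eta\Sigma|^2-\Sigma_t\big)w^2 .
\end{equation}
Replace $\A$ by $\A_\nu=(\partial_q-\nu)^{-1}\Delta_\eta$, $\nu>0$, keeping $h$
and the initial value. The symbol $|\zeta|^2/(\nu-i\xi)$ has nonnegative real
part, so by dominated convergence the new solutions tend to $w$ in $L^2$ as
$\nu\to0$. It is thus enough to prove \eqref{weighted} for $\A_\nu$. Put
$v=(\partial_q-\nu)^{-1}\nabla_\eta w\in H^\infty$. Integration by parts gives
\[
-2\int Kw\,\A_\nu w
=-2\nu\int K|v|^2-\int K_q\big(|v|^2+2w\nabla_\eta\Sigma\cdot v\big)
\leq\int K_q|\nabla_\eta\Sigma|^2w^2 .
\]
Since $K_t=-\Sigma_tK_q$, the claim follows.

Now take $w=U-V$ and $h=-a(Mw)_q$, where $M=(U+V)/2$. Then \eqref{weighted}
becomes
\[
\frac{\mathrm d}{\mathrm dt}\int Kw^2\leq-a\int KM_qw^2
+\int K_q\big(aM+\delta|\nabla_\eta\Sigma|^2-\Sigma_t\big)w^2 .
\]
Let $t_*$ be the largest time up to which the conclusion holds, and suppose
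that $t_*<t_1$. At time $t_*$ we have $M=V$ on $q=\Sigma$. By \eqref{eik} and
the uniform continuity of $M$ and $V$, the last bracket is negative for
$0\leq q-\Sigma\leq\mu$ and $t_*\leq t\leq t_*+\mu$, if $\mu$ is small.
Gronwall's lemma gives $w=0$ for $q\geq\Sigma+\mu$ on this time interval. We
may now let the width of the weight tend to zero while keeping the time
interval. This contradicts the definition of $t_*$.
\end{proof}

\section{A local blow-up criterion}\label{sec:crit}

In this section $n\in\{2,3\}$, and we consider
\begin{equation}\label{slow}
U_\tau+UU_q+\delta(\tau)\A U=0,\quad\tau\geq0,\qquad
\delta_0\doteq\sup_{\tau\geq0}\delta(\tau).
\end{equation}

\begin{prop}\label{prop:crit}
There are constants $N$ and $\Lambda_0$ with the following property. Let
$\Lambda\geq\Lambda_0$, let $U$ solve \eqref{slow}, and let $F\in H^\infty$.
Assume that
\begin{itemize}
\item[(H1)] $\delta_0\leq\Lambda^{-N}$ and
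$\|U(0)\|_{L^2}+\|F\|_{H^6}+\|F\|_{W^{3,\infty}}\leq\Lambda$;
\item[(H2)] $U(0)=F$ on $\{q\geq-1,\ |\eta|\leq1\}\cup\{q\geq\Lambda\}$;
\item[(H3)] $F_q(0,0)=-1$, and $|F|+|F_q|\leq1/4$ on $\{q\geq\Lambda\}$.
\end{itemize}
Then the lifespan of $U$ is at most $1+\Lambda^{-1}$.
\end{prop}

It is essential for Section \ref{sec:large} that the smallness required of
$\delta_0$ is only polynomial in $\Lambda$. Below, the constants $C$, including
those in exponents, do not depend on $P$, $\Lambda$ or $N$.

\subsection{Approximation by the Burgers equation}

\begin{lem}\label{lem:stab}
There is a constant $C_*$ with the following property. Let $P\geq2$ and
$\tau_1\leq2$. Let $B\in\mathcal C^1([0,\tau_1],H^\infty)$ solve
$B_\tau+BB_q=0$, with
\begin{equation}\label{Bhyp}
\sup_{[0,\tau_1]}\|B\|_{H^6}\leq P,\qquad
\int_0^{\tau_1}\|B_q\|_{L^\infty}\dd\tau\leq\log P .
\end{equation}
If $\delta_0\leq P^{-C_*}$, then the solution $V$ of \eqref{slow} with
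$V(0)=B(0)$ exists on $[0,\tau_1]$, and there
$\|V-B\|_{W^{1,\infty}}\leq\delta_0^{1/10}$.
\end{lem}

\begin{proof}
Replace $B(\tau,q,\eta)$ by $B(\tau,q,\eta/P)$, and likewise for $V$. This
multiplies $\delta$ by $P^2$ and changes the norms involved by factors of at
most $P^C$. After this dilation
$\int_0^{\tau_1}\|\nabla B\|_{L^\infty}\leq C\log P$. As long as
$\|V-B\|_{W^{1,\infty}}\leq1$, estimate \eqref{energy} gives
$\|V\|_{H^6}\leq P^C$.

The function $D\doteq S(\Theta(\tau))B$ satisfies
$D_\tau+DD_q+\delta\A D=E$ in the integral sense, where
\[
E=(1-S(\Theta))(BB_q)+(D-B)D_q+B(D-B)_q .
\]
By Lemma \ref{lem:S},
$\|D-B\|_{W^{1,\infty}}+\|E\|_{L^2}\leq P^C\delta_0^{1/4}$. For $w=V-D$ we have
\[
\frac{\mathrm d}{\mathrm d\tau}\|w\|_{L^2}^2
\leq\|D_q\|_{L^\infty}\|w\|_{L^2}^2+2\|E\|_{L^2}\|w\|_{L^2},\qquad w(0)=0,
\]
so $\|w\|_{L^2}\leq P^C\delta_0^{1/4}$. Since
$\|w\|_{W^{1,\infty}}\lesssim\|w\|_{H^3}
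\lesssim\|w\|_{L^2}^{1/2}\|w\|_{H^6}^{1/2}$, we obtain
$\|V-B\|_{W^{1,\infty}}\leq P^C\delta_0^{1/8}$. For large $C_*$ this closes the
continuity argument, and it gives the assertion after the dilation is undone.
\end{proof}

\subsection{Choice of the characteristics}

We begin the proof of Proposition \ref{prop:crit}. Let $f\doteq F(\cdot,0)$,
and let $z$ be a maximum point of $-f'(q)+\Lambda^{-3}q$ on $[0,\Lambda]$. By
(H1) and (H3),
\[
1-\Lambda^{-2}\leq-f'(z)\leq\Lambda,\qquad z\leq\Lambda-(2\Lambda)^{-1}.
\]
Define
\[
\tau_1\doteq-1/f'(z)\in[\Lambda^{-1},1+\Lambda^{-1}],\qquad
g(q)\doteq q+\tau_1f(q).
\]
We assume that $U$ exists on $[0,\tau_1]$ and seek a contradiction.

The choice of $z$ gives
\begin{equation}\label{gprime}
g'(z)=0,\qquad g'(q)\geq\tau_1\Lambda^{-3}(q-z)\quad(z\leq q\leq\Lambda),
\end{equation}
and in particular $f''(z)\geq\Lambda^{-3}$. Set
\[
h\doteq\Lambda^{-8},\qquad r\doteq\Lambda^{-40},\qquad
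z_-\doteq z-\Lambda^{-5},\qquad z_+\doteq z+3h .
\]
Since $|f'''|\leq\Lambda$, we have $f''\geq\Lambda^{-3}/2$ on $[z_-,z]$. Hence
$g(q)-g(z)\geq\tau_1\Lambda^{-3}(q-z)^2/4$ there. On $[z,z_+]$ we have
$0\leq g-g(z)\leq\frac92\tau_1\Lambda h^2$. Consequently, for large $\Lambda$,
\begin{equation}\label{gap}
\frac1{\tau_1}\int_{z_-}^{z_+}\big(g(q)-g(z_+)\big)\dd q
\geq\frac1{12}\Lambda^{-18}-9\Lambda^{-20}\geq\Lambda^{-19}.
\end{equation}

\subsection{The comparison solution}

We now remove the steep part of $F$. Let
$\vartheta(q)\doteq z+2h+\int_{z+2h}^q\chi(2(s-z-h)/h)\dd s$. Then
$0\leq\vartheta'\leq1$ and $\vartheta\geq z+h$. Moreover $\vartheta$ is constant
for $q\leq z+h$, and $\vartheta(q)=q$ for $q\geq z+2h$. Fix a smooth function
$0\leq\omega\leq1$ with $\omega(\eta)=1$ for $|\eta|\leq2$ and $\omega(\eta)=0$
for $|\eta|\geq3$. Put
\[
\overline F(q,\eta)\doteq\omega(\eta/r)\,\chi(3+q\Lambda^{-2})\,F(\vartheta(q),\eta)
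+\big(1-\omega(\eta/r)\big)\chi(q-\Lambda)F(q,\eta).
\]
Then $\overline F\in H^\infty$, $|\overline F|\leq\Lambda$ and
$\|\overline F\|_{H^6}\leq\Lambda^C$. Also
$|\nabla_\eta\overline F|\lesssim\Lambda$ for $|\eta|\leq2r$, and
\begin{equation}\label{agree}
\overline F=F\quad\text{on }\{q\geq z+2h,\ |\eta|\leq2r\}\cup\{q\geq\Lambda+2\}.
\end{equation}
We claim that
\begin{equation}\label{jac}
1+\tau\overline F_q\geq\Lambda^{-13}\quad\text{on }\R^n,\qquad0\leq\tau\leq\tau_1 .
\end{equation}
For $z+h\leq q\leq\Lambda$ and $|\eta|\leq3r$, \eqref{gprime} gives
$1+\tau_1F_q\geq\tau_1(\Lambda^{-11}-C\Lambda r)\geq\Lambda^{-13}$. For
$q\geq\Lambda$ the same bound follows from (H3). It persists after composition
with $\vartheta$, since $0\leq\vartheta'\leq1$. The cut-off
$\chi(3+q\Lambda^{-2})$ acts where $\vartheta$ is constant, and creates slopes
of size at most $\Lambda^{-1}$. The slope of $\chi(q-\Lambda)F$ is at least
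$-1/4$. Taking the convex combination, we obtain \eqref{jac}.

The Burgers equation with datum $\overline F$ therefore has a solution on
$[0,\tau_1]$, given by
\[
B(\tau,q+\tau\overline F(q,\eta),\eta)=\overline F(q,\eta),\qquad
(\nabla B)(\tau,q+\tau\overline F,\eta)=\frac{\nabla\overline F}{1+\tau\overline F_q}.
\]
Each derivative of $B$ of order at most six is a sum of products of
derivatives of $\overline F$, divided by powers of $1+\tau\overline F_q$. In each
product at most one factor has order greater than four, and the others are
bounded by Sobolev's embedding. Thus $\|B\|_{H^6}\leq\Lambda^C$. Further, with
$M_\pm=\sup(\pm\overline F_q)$,
\[
\int_0^{\tau_1}\|B_q\|_{L^\infty}\dd\tau
\leq\int_0^{\tau_1}\Big(\frac{M_+}{1+\tau M_+}+\frac{M_-}{1-\tau M_-}\Big)\dd\tau
\leq C\log\Lambda .
\]
So \eqref{Bhyp} holds with $P=\Lambda^C$. If $N$ is large, Lemma \ref{lem:stab}
provides a solution $V$ of \eqref{slow} on $[0,\tau_1]$ with
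\begin{equation}\label{VB}
V(0)=\overline F,\qquad|V-B|\leq\Lambda^{-26}.
\end{equation}

Choose a smooth function $\Sigma_0(\eta)$ with values in $[z+2h,\Lambda+2]$,
equal to $z+2h$ for $|\eta|\leq r$ and to $\Lambda+2$ for $|\eta|\geq2r$, with
$|\nabla_\eta\Sigma_0|\lesssim\Lambda/r$. Let
\[
\Sigma(\tau,\eta)\doteq\beta+\tau\overline F(\beta,\eta),\qquad
\beta\doteq\Sigma_0(\eta)+h\tau/4 .
\]
Then $|\Sigma|\lesssim\Lambda$ and $|\nabla_\eta\Sigma|\leq\Lambda^C$. By
\eqref{jac}, $\Sigma_\tau\geq B(\tau,\Sigma,\eta)+\Lambda^{-21}/4$. In view of
\eqref{VB}, condition \eqref{eik} holds if $N$ is large. By (H2) and
\eqref{agree}, $U(0)=V(0)$ for $q\geq\Sigma_0$. Lemma \ref{lem:dod} yields
\begin{equation}\label{wzero}
w\doteq U-V=0\quad\text{for }q\geq\Sigma(\tau,\eta),\quad0\leq\tau\leq\tau_1 .
\end{equation}
Finally, $g'\geq\Lambda^{-13}$ on $[z+2h,z_+]$, so
\begin{equation}\label{end}
\Sigma(\tau_1,\eta)\leq g(z+\tfrac52h)+C\Lambda r\leq g(z_+)
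\quad\text{for }|\eta|\leq r .
\end{equation}

\subsection{Upper bound for the lifespan}

Let $\gamma(\tau)\doteq z_-+c\tau$ be the line with $\gamma(\tau_1)=g(z_+)$.
Its speed satisfies $|c|\leq2\Lambda$. Let $\psi\geq0$ be a smooth function
supported in $|\eta|\leq r$, with $\int\psi=1$ and
$\|\Delta\psi\|_{L^2}\leq\Lambda^C$. We consider the functional
\[
W(\tau)\doteq\int_{\R^d}\psi(\eta)\int_{\gamma(\tau)}^\infty w(\tau,q,\eta)\dd q\dd\eta .
\]
Write $\overline f=\overline F(\cdot,0)$. From (H2), \eqref{agree}, \eqref{wzero}
and \eqref{end} we get
\begin{equation}\label{Wends}
W(0)=\int_{z_-}^{z_+}(f-\overline f)\dd q+O(\Lambda r),\qquad W(\tau_1)=0 .
\end{equation}
The difference $w$ satisfies
$\partial_\tau w_q+(Vw+w^2/2)_{qq}+\delta\Delta_\eta w=0$ and vanishes for
$q\geq C\Lambda$. Integrating twice in $q$ from the right, we find
\[
W'=\int\psi\Big[(V-c)w+\frac{w^2}2\Big]_{q=\gamma}\dd\eta
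+\delta\int\!\!\int_{q>\gamma}(q-\gamma)\,w\,\Delta\psi\dd q\dd\eta .
\]
By conservation of the $L^2$ norms of $U$ and $V$, the last term is at most
$\Lambda^{C-N}$ in modulus. We fix $N$ so large that this is at most
$\Lambda^{-25}$ and that the earlier requirements on $N$ hold. The square
bracket is at least $-(V-c)^2/2$, whatever the value of $w$. For $|\eta|\leq r$
we have $|\nabla_\eta B|\lesssim\Lambda^{14}$, and hence
$|V(\tau,q,\eta)-B(\tau,q,0)|\lesssim\Lambda^{-26}$. Therefore
\begin{equation}\label{Wineq}
W'(\tau)\geq-\tfrac12\big(B(\tau,\gamma(\tau),0)-c\big)^2-C\Lambda^{-25}.
\end{equation}

To integrate the right-hand side, let $\Phi(\tau,q)$ satisfy $\Phi_q=B$ and
$\Phi_\tau=-B^2/2$ at $\eta=0$. Along a line of speed $v$ the derivative of
$\Phi$ is $v^2/2-(B-v)^2/2$. We apply this to $\gamma$ and to the
characteristic starting at $z_+$. Both lines end at $(\tau_1,g(z_+))$, and so
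\begin{align*}
\frac12\int_0^{\tau_1}\big(B(\tau,\gamma,0)-c\big)^2\dd\tau
&=\frac{(g(z_+)-z_-)^2-(g(z_+)-z_+)^2}{2\tau_1}-\int_{z_-}^{z_+}\overline f\dd q\\
&=\int_{z_-}^{z_+}\Big(\frac{g(z_+)-q}{\tau_1}-\overline f(q)\Big)\dd q .
\end{align*}
Together with \eqref{Wends}, \eqref{Wineq} and \eqref{gap}, this gives
\[
0=W(\tau_1)\geq\frac1{\tau_1}\int_{z_-}^{z_+}\big(g(q)-g(z_+)\big)\dd q
-C\Lambda^{-25}\geq\Lambda^{-19}-C\Lambda^{-25}.
\]
This is false for large $\Lambda$, and Proposition \ref{prop:crit} is proved.
\qed

\section{Sharp lifespan for small data}\label{sec:small}

\begin{thm}\label{thm:small}
Let $\phi\in\mathcal S(\R^n)$ be nonzero, and let $T(\eps)$ be the lifespan of
the solution of \eqref{KZ} with $u_0=\eps\phi$, $\eps>0$. Let $G$ be given by
\eqref{G} and $\sigma_*=\max(-G_q)$. Then
\[
\lim_{\eps\to0}\eps^2T(\eps)=\frac1{4\sigma_*^2}\quad\text{if }n=2,\qquad
\lim_{\eps\to0}\eps\log T(\eps)=\frac1{\sigma_*}\quad\text{if }n=3 .
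\]
If $n\geq4$ and $\eps$ is small, then $T(\eps)=\infty$ and
$\|u(t)\|_{L^\infty}\lesssim\eps(1+t)^{-(n-1)/2}$.
\end{thm}

Here and in the next section we use the following normalization. Let $d\leq2$,
let $U$ solve \eqref{Ueq}, and suppose that
$\sigma\doteq-U_q(t_1,q_0,\eta_0)>0$. Set
\begin{equation}\label{rescale}
U^\sharp(\tau,q,\eta)\doteq\sigma^{-1}U(t,q_0+q,\eta_0+\eta),\qquad
\tau\doteq\sigma\int_{t_1}^t(1+s)^{-d/2}\dd s .
\end{equation}
Then $\tau\to\infty$ as $t\to\infty$, $U^\sharp_q(0,0,0)=-1$, and $U^\sharp$
solves \eqref{slow} with $\delta=\rho^{d/2-2}/(4\sigma)$. In particular,
\begin{equation}\label{delta}
\delta_0\leq\frac1{4\sigma(1+t_1)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For $n\geq4$ the coefficient $\rho^{-d/2}$ in \eqref{Ueq} is integrable, and the
assertion follows from Proposition \ref{prop:loc}\,(ii).

Let $n\leq3$ and $t_1\doteq\eps^{-3/2}$. Then
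$\eps\int_0^{t_1}\rho^{-d/2}\dd t\lesssim\eps^{1/4}$, so $U$ exists on $[0,t_1]$
with $\|U\|_{H^7}\lesssim\eps$. Duhamel's formula gives
$\|\eps^{-1}U(t_1)-S(\theta(t_1))L_0\phi\|_{H^6}\lesssim\eps^{1/4}$. Hence
\[
\eps^{-1}U(t_1)\longrightarrow G_0\doteq S(\tfrac14)L_0\phi\quad\text{in }H^6 .
\]
By \eqref{profile}, $-\partial_qG_0$ attains its maximum $\sigma_*$ at some point
$(q_0,\eta_0)$. We apply \eqref{rescale} at this point. Then
$\sigma/\eps\to\sigma_*$ and $\delta_0\lesssim\eps^{1/2}$. The data $U^\sharp(0)$
converge in $H^6$ to a function whose minimal slope in $q$ is $-1$. Let
$T^\sharp$ be the lifespan of $U^\sharp$.

Fix $\tau_1<1$. For small $\eps$, the Burgers solution with datum $U^\sharp(0)$
satisfies \eqref{Bhyp} with $P$ independent of $\eps$. Lemma \ref{lem:stab}
gives $T^\sharp>\tau_1$. Next fix any sufficiently large $\Lambda$. For small
$\eps$, the hypotheses (H1)--(H3) hold with $F=U^\sharp(0)$, and so
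$T^\sharp\leq1+\Lambda^{-1}$. Thus $T^\sharp\to1$, which means that
\[
\eps\int_0^{T(\eps)}(1+t)^{-d/2}\dd t\longrightarrow\frac1{\sigma_*}.
\]
Evaluating the integral for $d=1$ and $d=2$ gives the two limits.
\end{proof}

\section{Blow-up result for data of arbitrary size}\label{sec:large}

\begin{thm}\label{thm:large}
Let $n=3$ and let $u_0\in\mathcal S(\R^3)$ be nonzero. Then the solution of
\eqref{KZ} has a finite lifespan $T$, and
\[
\int_0^T\|\nabla u(t)\|_{L^\infty}\dd t=\infty .
\]
The same is true backward in time.
\end{thm}

The last assertion follows from the first by the symmetry
$(t,x)\mapsto(-t,-x)$. By Proposition \ref{prop:loc}\,(i) we only need to show
that $T<\infty$. For the rest of the section we assume that $u$ is global. Then
so is the solution $U$ of \eqref{Ueq}, where now $d=2$. Constants may depend on
$u$, but not on the large parameter $b$ introduced below.

\subsection{Estimates away from the core of the beam}

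\begin{lem}\label{lem:ahead}
There is $R_0$ such that, for every $j\in\mathbb N$,
\[
|U(t,q,\eta)|+|\nabla U(t,q,\eta)|\leq C_jq^{-j}
\quad\text{whenever }q\geq\max\{R_0,\log\rho\}.
\]
\end{lem}

\begin{proof}
Let $V$ solve the equation in \eqref{Ueq} with $V(0)=\chi(8q/R-2)U(0)$. This
datum vanishes for $q\leq R/4$, so $\|V(0)\|_{H^6}\leq C_jR^{-j}$ for all $j$.
If $R\geq R_0$, Proposition \ref{prop:loc}\,(ii) shows that $V$ exists and
satisfies $\|V\|_{H^6}\leq2C_jR^{-j}$ as long as $\log\rho\leq R$. On this time
interval
\[
\Sigma(t)\doteq\frac R2+\int_0^t
\Big(\frac{\|V(s)\|_{L^\infty}}{1+s}+\frac1{(1+s)^2}\Big)\dd s\leq R .
\]
Lemma \ref{lem:dod} gives $U=V$ for $q\geq R$. Now take $R=q$.
\end{proof}

\begin{lem}\label{lem:side}
For each fixed $t_0$ there is $C$ such that
$\|U(t_0)\|_{L^2(|\eta|\geq R)}\leq CR^{-1/3}$ for $R\geq1$.
\end{lem}

\begin{proof}
Let $Q$ be the projection on $|\xi|\leq\nu$, where $\nu\leq1$. By Duhamel's
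formula and $U(0)\in\mathcal S$,
\[
\|QU(t_0)\|_{L^2}\leq\|QU(0)\|_{L^2}+\nu\int_0^{t_0}\|U^2\|_{L^2}\dd t
\lesssim\nu^{1/2}.
\]
Since $U(t_0)\in X$, we also have
$\|\eta(1-Q)U(t_0)\|_{L^2}\leq\nu^{-1}\|\eta U_q(t_0)\|_{L^2}\lesssim\nu^{-1}$.
Choose $\nu=R^{-2/3}$.
\end{proof}

For large $b$ we define the time $t_1$ and the region $\Omega$ by
\[
\log(1+t_1)\doteq(\log b)^2,\qquad
\Omega\doteq\{q\geq3b^2\}\cup\{q\geq-4b^2,\ |\eta|\geq3b/4\}.
\]
Thus $t_1$ grows faster than every power of $b$, while $\log t_1$ grows more
slowly than every positive power.

\begin{prop}\label{prop:ext}
There is $t_0\geq100$, independent of $b$, with the following property. For all
large $b$ there is $V\in\mathcal C([t_0,t_1],H^\infty)$ such that
\[
U(t)=V(t)\ \text{on }\Omega,\qquad\|V(t)\|_{H^6}\lesssim b^{-1/6},
\qquad t_0\leq t\leq t_1 .
\]
\end{prop}

\begin{proof}
Fix a smooth function $\varphi:\R^2\to[-5,2]$, equal to $2$ for $|\eta|\leq1/2$
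and to $-5$ for $|\eta|\geq3/4$. Let $M\doteq\|\nabla\varphi\|_{L^\infty}$ and
$t_0\doteq\max\{100,2M^2\}$. Fix also a smooth function $0\leq\chi_1\leq1$ with
bounded derivatives, which vanishes on $\{q\leq1,\ |\eta|\leq1/4\}$ and equals
$1$ on $\{q\geq2\}\cup\{|\eta|\geq1/2\}$. Let $V$ solve the equation in
\eqref{Ueq} with
\[
V(t_0)=\chi_1(q/b^2,\eta/b)\,U(t_0).
\]
Lemmas \ref{lem:ahead} and \ref{lem:side} give
$\|V(t_0)\|_{L^2}\lesssim b^{-1/3}$, and clearly $\|V(t_0)\|_{H^{12}}\lesssim1$.
By interpolation, $\|V(t_0)\|_{H^6}\lesssim b^{-1/6}$. Since
$b^{-1/6}\log(1+t_1)\to0$, Proposition \ref{prop:loc}\,(ii) yields the existence
of $V$ and the bound on $[t_0,t_1]$.

We apply Lemma \ref{lem:dod} with
\[
\Sigma(t,\eta)\doteq b^2\varphi(\eta/b)+\int_{t_0}^t
\Big(\frac{\|V(s)\|_{L^\infty}}{1+s}+\frac{M^2b^2+1}{(1+s)^2}\Big)\dd s .
\]
It satisfies \eqref{eik} because $|\nabla_\eta\Sigma|\leq Mb$, and
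$U(t_0)=V(t_0)$ for $q\geq\Sigma(t_0,\eta)$. For large $b$ the integral is at
most $b^2$. Hence $\Omega\subset\{q\geq\Sigma(t,\eta)\}$ for all
$t\in[t_0,t_1]$.
\end{proof}

\subsection{Lower bound for a weighted space average}

Let $\bb\doteq(b,0)\in\R^2$ and
\[
p\doteq\frac{x+by_1-b^2t}{b^2}=1+\frac{q-\rho|\eta-\bb|^2}{b^2}.
\]
Every function of $p$ is annihilated by $\partial_t\partial_x+\Delta_y$. Note
also that
\begin{equation}\label{supp}
\{p\geq-2\}=\{\rho|\eta-\bb|^2\leq q+3b^2\},
\qquad\text{and this set lies in }\Omega\text{ if }t\geq t_0 .
\end{equation}
Indeed, $q\geq-3b^2$ on this set, and $|\eta|\leq3b/4$ forces
$q\geq(100/16-3)b^2\geq3b^2$.

Put $m\doteq\int u_0\dd x\dd y$. We fix a smooth function $\Psi\geq0$ on $\R$,
vanishing on $(-\infty,-2]$, as follows:
\begin{itemize}
\item if $m\geq0$, then $\Psi$ is convex and $\Psi'=1$ on $[-1,\infty)$;
\item if $m<0$, then $\Psi$ is supported in $[-2,2]$ and $\Psi'(0)=-1$.
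\end{itemize}
Our functional is
\[
I(t)\doteq\int_{\R^3}u(t,x,y)\,\Psi'(p)\dd x\dd y .
\]
For fixed $b$ and bounded $t$, we have $|x|+|y|^2\leq C_{b,t}(1+\max\{q,0\})$ on
$\{p\geq-2\}$. By Lemma \ref{lem:ahead}, $u$ decreases rapidly on this set. So
$I$ is well defined, and we may test \eqref{KZ} against $\Psi(p)$, after
inserting and then removing a spatial cut-off. Since
$\partial_x\Psi(p)=b^{-2}\Psi'(p)$, the result is
\begin{equation}\label{Iprime}
I'(t)=\frac1{2b^2}\int u^2\,\Psi''(p)\dd x\dd y
=\frac2{b^2}\int U^2\,\Psi''(p)\dd q\dd\eta .
\end{equation}

\begin{prop}\label{prop:I}
For large $b$ we have $I(t_1)\gtrsim b^{-2}$.
\end{prop}

\begin{proof}
Let $m\geq0$. At $t=0$ we have $\Psi'(p)=1$ for $|(x,y)|\leq b/2$, and thus
$I(0)=m+O(b^{-3})$. By \eqref{Iprime}, $I$ is nondecreasing. As $b\to\infty$,
$p\to-t$ pointwise in $(t,x,y)$. Dominated convergence and the conservation of
the $L^2$ norm give
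\[
2b^2\big(I(2)-I(0)\big)\longrightarrow
\|u_0\|_{L^2}^2\int_0^2\Psi''(-t)\dd t=\|u_0\|_{L^2}^2>0 .
\]
Hence $I(t_1)\geq I(2)\gtrsim b^{-2}$.

Let $m<0$. Then $I(0)\to|m|$ as $b\to\infty$, and
$|I(t_0)-I(0)|\lesssim b^{-2}$ by \eqref{Iprime}. For $t_0\leq t\leq t_1$ we may
replace $U$ by $V$ in \eqref{Iprime}, thanks to \eqref{supp}. In polar
coordinates centred at $\bb$ we find
$\int|\Psi''(p)|\dd\eta\leq\pi b^2\rho^{-1}\|\Psi''\|_{L^1}$ for each $q$.
Therefore
\[
|I'(t)|\lesssim\rho^{-1}\int_\R\sup_\eta V^2\dd q
\lesssim\rho^{-1}\|V\|_{H^2}^2\lesssim\rho^{-1}b^{-1/3}.
\]
It follows that $|I(t_1)-I(t_0)|\lesssim b^{-1/3}(\log b)^2$, and so
$I(t_1)\to|m|$.
\end{proof}

\subsection{Conclusion of the proof}

From now on $t=t_1$, so that $\rho=b^{\log b}$. We have
\[
I(t_1)=4\rho\int U\,\Psi'(p)\dd q\dd\eta,\qquad
\int_{\R^2}\Psi'(p)\dd\eta=\frac{\pi b^2}\rho\,\Psi\Big(1+\frac q{b^2}\Big).
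\]
By \eqref{supp}, the integration in $\eta$ extends over the disc with centre
$\bb$ and radius $((q+3b^2)/\rho)^{1/2}$. On these discs
$|\nabla U|\lesssim1$ by Proposition \ref{prop:ext}, and for $q\geq b^2$ Lemma
\ref{lem:ahead} applies. Replacing $U(t_1,q,\eta)$ by $U(t_1,q,\bb)$, we obtain
\[
I(t_1)=4\pi b^2\int_{-3b^2}^\infty U(t_1,q,\bb)\,\Psi\Big(1+\frac q{b^2}\Big)\dd q
+O(b^5\rho^{-1/2}).
\]
The error term and the contribution of $q\geq b^2$ are smaller than every power
of $1/b$. The function $\Psi$ is nonnegative, and bounded on $[-2,2]$. So
Proposition \ref{prop:I} shows that $U(t_1,q_1,\bb)\gtrsim b^{-6}$ for some
$q_1\in[-3b^2,b^2]$. On the other hand $|U(t_1,2b^2,\bb)|\lesssim b^{-7}$ by
Lemma \ref{lem:ahead}. By the mean value theorem there is
$q_0\in[-3b^2,2b^2]$ with
\[
\sigma\doteq-U_q(t_1,q_0,\bb)\gtrsim b^{-8}.
\]

Define $U^\sharp$ by \eqref{rescale} with $\eta_0=\bb$. It is a global solution
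of \eqref{slow}. We check the hypotheses of Proposition \ref{prop:crit} with
\[
\Lambda\doteq b^9,\qquad F(q,\eta)\doteq\sigma^{-1}V(t_1,q_0+q,\bb+\eta).
\]
The norms in (H1) are $O(b^8)$, by the conservation of $\|U\|_{L^2}$ and
Proposition \ref{prop:ext}. By \eqref{delta}, $\delta_0\lesssim b^{8-\log b}$,
which is less than $\Lambda^{-N}$ for large $b$. The set in (H2), translated by
$(q_0,\bb)$, is contained in $\Omega$. This gives (H2) and $F_q(0,0)=-1$.
Finally, for $q\geq\Lambda$ Lemma \ref{lem:ahead} yields
$|F|+|F_q|\lesssim b^8\Lambda^{-2}$, so (H3) holds as well.

Thus, for large $b$, the lifespan of $U^\sharp$ is at most $2$. This
contradiction proves Theorem \ref{thm:large}. \qed

\section{Concluding remarks}\label{sec:rem}

For $n=3$ the profile \eqref{G} is a derivative of a Radon transform, and the
constant in Theorem \ref{thm:small} takes the form
\[
\sigma_*=\frac1{4\pi}\max_{q,\eta}\int_{\R^2}\phi_{xx}(q-\eta\cdot y,y)\dd y .
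\]
The proof of that theorem also justifies the approximation by the Burgers
equation proposed in \cite{MS11}. By Lemma \ref{lem:stab}, it holds for
$U^\sharp$ in $W^{1,\infty}$ on every interval $0\leq\tau\leq\tau_1<1$.

Theorem \ref{thm:small} shows that the statement of Theorem \ref{thm:large} is
false in every dimension $n\geq4$. Our proof of Theorem \ref{thm:large} is
specific to $n=3$, since it needs a time $t_1$ which exceeds all powers of $b$.

Both blow-up proofs are by contradiction. They show that $\nabla u$ becomes
unbounded, but they do not locate the first singularity. We have not proved
that $u$ itself stays bounded, nor that the singularity has the local structure
described in \cite{MS11,GKE}.

\end{document}
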